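\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Hpi}{\mathcal{H}_{\pi}}
\newcommand{\HS}{\mathrm{HS}}

\title[Counting function estimates without dual frames]{Counting function estimates for \\ coherent frames without dual frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Beurling density, coherent frame, counting function, Hilbert--Schmidt norm}

\begin{document}

\begin{abstract}
We give a short proof of the counting function estimate of Papageorgiou and van Velthoven for coherent frames on unimodular amenable groups. The proof applies each of the two frame inequalities once and ends with dominated convergence. It uses neither a dual frame nor any separation property of the index set. It also yields an explicit constant and, on groups of polynomial growth, a smaller error term.
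\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a second countable unimodular group with Haar measure $\mu_G$, and let $(\pi,\Hpi)$ be an irreducible, square-integrable projective representation of $G$ of formal degree $d_\pi$. A vector $g\in\Hpi$ and a countable set $\Lambda\subseteq G$ generate a \emph{coherent frame} $\pi(\Lambda)g$, with bounds $0<A\leq B<\infty$, if
\begin{equation}\label{eq:frame}
A\|f\|^2\leq\sum_{\lambda\in\Lambda}|\langle f,\pi(\lambda)g\rangle|^2\leq B\|f\|^2,\qquad f\in\Hpi.
\end{equation}

The index set of such a frame cannot be too sparse. If $g$ belongs to the class $\mathcal{D}_\pi$ of localized vectors and $(K_n)_{n\in\mathbb{N}}$ is a strong F\o lner sequence (see Section~\ref{sec:prelim}), then
\begin{equation}\label{eq:density}
\liminf_{n\to\infty}\,\inf_{x\in G}\frac{\#(\Lambda\cap xK_n)}{\mu_G(K_n)}\geq d_\pi .
\end{equation}
Conditions of this kind go back to Landau \cite{La} for exponentials and to Ramanathan and Steger \cite{RS} for Gabor systems. For coherent frames they have been obtained by several methods \cite{FGHKR,MR,CV,EV,ER}; see also \cite{BoV}. Belti\c{t}\u{a} and van Velthoven \cite{BeV} recently showed that \eqref{eq:density} can fail when $g$ is not localized.

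The purpose of this note is to give a simpler proof of the following quantitative form of \eqref{eq:density}, which is the main theorem of Papageorgiou and van Velthoven \cite[Theorem 1.1]{PV}.

\begin{theorem}\label{thm:main}
Let $(K_n)_{n\in\mathbb{N}}$ be a strong F\o lner sequence in $G$ and let $Q$ be a relatively compact symmetric unit neighborhood. If $g\in\mathcal{D}_\pi$ and $\pi(\Lambda)g$ is a frame for $\Hpi$ with bounds $A,B$, then
\[
\inf_{x\in G}\#(\Lambda\cap xK_n)\geq d_\pi\Big(\mu_G(K_n)-\frac{B}{A\kappa}\,I_n\Big),\qquad n\in\mathbb{N},
\]
where $\kappa:=\int_{Q^\circ}|\langle g,\pi(q)g\rangle|^2\,d\mu_G(q)>0$ and
\[
I_n:=\int_{K_n}\int_{K_n^cQ}\sup_{q\in Q}|\langle g,\pi(y^{-1}zq)g\rangle|^2\,d\mu_G(z)\,d\mu_G(y)=o\big(\mu_G(K_n)\big).
\]
\end{theorem}

The statement differs from that in \cite{PV} only in that the constant is explicit and the sets $K_n$ need not exhaust $G$.

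The proof in \cite{PV} develops the method of Nitzan and Olevskii \cite{NO} in the form given to it by Ahn, Clark, Nitzan and Sullivan \cite{ACNS}. It is the simplest earlier proof known to us, of Theorem~\ref{thm:main} and also of \eqref{eq:density} in this generality. It inverts the frame operator, projects onto a span of dual frame vectors, and controls the remainder by the reconstruction formula and the dual frame bound. It then shows by a covering argument that $\Lambda$ is relatively separated, and uses this to compare sums with integrals. Finally, it splits $I_n$ into three pieces that are estimated separately. We keep the idea of counting dimensions, and replace these three stages as follows.
\begin{enumerate}
\item Dimensions are counted in $L^2(K_n)$ instead of $\Hpi$. The lower frame inequality then applies as it stands, and nothing has to be inverted (Lemma~\ref{lem:lower}).
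\item Sums are compared with integrals by averaging against $|\langle\pi(z)g,\pi(\lambda)g\rangle|^2$. The upper frame inequality bounds the sum of these weights, so neither separation nor a covering is needed (Lemma~\ref{lem:upper}).
\item A change of variables writes $I_n/\mu_G(K_n)$ as one integral, to which dominated convergence applies.
\end{enumerate}

These steps have precedents. Testing the lower frame inequality on vectors whose coefficients vanish inside a region is Landau's idea \cite{La}, although here it requires no information on eigenvalues. Lemma~\ref{lem:upper} merges Gr\"ochenig's averaging of local maximal functions \cite[Lemma 1]{Gr} with the test vectors commonly used to prove separation, as in \cite[Lemma 3.2]{PV}. Computations of the kind in (3) are standard for localization operators; compare \cite{FN,AGR}.

The same formulas give short proofs of the other two theorems in the introduction of \cite{PV}, with better exponents. In both, $G$ has polynomial growth with exponent $D$, and $|x|=d(x,e)$ and $B_r=\{x:|x|<r\}$ refer to a periodic metric $d$ (see Section~\ref{sec:PG}).

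\begin{theorem}\label{thm:rate}
Assume that $d$ has the $\delta$-annular decay property and that, for some $C_0,\alpha,\beta>0$,
\[
|\langle g,\pi(x)g\rangle|\leq C_0(1+|x|)^{-(D+\alpha+\beta)/2},\qquad x\in G.
\]
If $\pi(\Lambda)g$ is a frame for $\Hpi$, then for all sufficiently large $r$,
\[
\inf_{x\in G}\#(\Lambda\cap x\overline{B_r})\geq d_\pi\big(1-Cr^{-\min\{\alpha,\delta\}}\big)\mu_G(\overline{B_r}),
\]
where $C$ depends on $g,\alpha,\beta,d,C_0$ and the frame bounds.
\end{theorem}

In \cite[Theorem 1.2]{PV} it is assumed that $\beta>1-\delta$, and the exponent is $\alpha\delta/(\alpha+\delta)$, which is smaller than $\min\{\alpha,\delta\}$. For $\delta=1$, our exponent agrees with the one for Gabor frames in \cite[Theorem 1]{ACNS}.

\begin{theorem}\label{thm:hole}
Let $r_0>1$ be such that $B_{r_0}$ is a unit neighborhood. Assume that, for some $C_0,\alpha>0$,
\[
|\langle g,\pi(x)g\rangle|\leq C_0\|g\|^2(1+|x|)^{-(D+\alpha)/2},\qquad x\in G.
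\]
There is $C=C(G,d,g,\alpha,r_0)$, unchanged when $g$ is multiplied by a nonzero scalar, with the following property. If $\pi(\Lambda)g$ is a frame for $\Hpi$ with bounds $A,B$, then $\Lambda$ meets every ball of radius $r>r_0$ with $r^\alpha>C_0^2\,C\,B/A$.
\end{theorem}

In \cite[Theorem 1.3]{PV}, $\delta$-annular decay is assumed and the condition on the radius has $r^{\alpha+\delta-1}\leq r^\alpha$ in place of $r^\alpha$.

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:rate} and~\ref{thm:hole} are derived in Section~\ref{sec:PG}.

\subsection*{Notation}
The complement, interior and closure of $E\subseteq G$ are $E^c$, $E^\circ$ and $\overline{E}$. We abbreviate $d\mu_G(x)$ to $dx$ and $\pi(x)g$ to $g_x$. The symbol $\lesssim$ denotes an inequality up to a constant factor.

\section{Preliminaries}\label{sec:prelim}

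\subsection{F\o lner sequences}
Compact sets $K_n\subseteq G$ of positive measure form a \emph{strong F\o lner sequence} if, for every compact $L\subseteq G$,
\begin{equation}\label{eq:folner}
\mu_G(K_nL\cap K_n^cL)=o\big(\mu_G(K_n)\big),\qquad n\to\infty.
\end{equation}

\subsection{Square-integrable representations}
The space $\Hpi$ is separable, the map $\pi$ is strongly measurable, and $\pi(x)\pi(y)$ is a unimodular multiple of $\pi(xy)$. Writing $V_gf(x)=\langle f,g_x\rangle$, we therefore have
\begin{equation}\label{eq:cov}
|\langle g_y,g_z\rangle|=|V_gg(y^{-1}z)|,\qquad y,z\in G.
\end{equation}
We use two standard facts. The function $|V_gf|$ is continuous \cite[Lemma 7.1 and Theorem 7.5]{Va}, and the formal degree satisfies
\begin{equation}\label{eq:ortho}
\int_G|V_gf(x)|^2\,dx=d_\pi^{-1}\|f\|^2\|g\|^2,\qquad f,g\in\Hpi;
\end{equation}
see \cite[Theorem 2]{An}. By continuity at $e$, the number $\kappa$ in Theorem~\ref{thm:main} is positive if $g\neq0$.

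\subsection{Localized vectors}
For a relatively compact symmetric unit neighborhood $Q$, put
\[
\Phi(u):=\sup_{q\in Q}|V_gg(uq)|^2,\qquad u\in G.
\]
As a supremum of continuous functions, $\Phi$ is Borel. By definition, $g\in\mathcal{D}_\pi$ means that $\Phi\in L^1(G)$. The choice of $Q$ is immaterial, since $G$ is unimodular and finitely many left translates of one such neighborhood cover any other. For compact $K\subseteq G$, the set $K^cQ$ is open, and we write
\[
I(K):=\int_K\int_{K^cQ}\Phi(y^{-1}z)\,dz\,dy .
\]
Thus $I_n=I(K_n)$, and $I(xK)=I(K)$ by left invariance.

\section{The counting function estimate}\label{sec:main}
Throughout this section, $\pi(\Lambda)g$ satisfies \eqref{eq:frame}. In particular, $g\neq0$.

\subsection{The lower frame bound}
Let $T:\Hpi\to\mathcal{K}$ be a bounded operator into a separable Hilbert space. By Parseval's identity,
\[
\|T\|_{\HS}^2:=\sum_k\|Te_k\|^2=\sum_j\|T^*\varphi_j\|^2
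\]
for all orthonormal bases $(e_k)$ of $\Hpi$ and $(\varphi_j)$ of $\mathcal{K}$. It is well known that $A\|T\|_{\HS}^2\leq\sum_{\lambda}\|Tg_\lambda\|^2$. The first lemma shows that terms can be deleted from this sum at a cost of $A\|T\|^2$ each.

\begin{lemma}\label{lem:lower}
For every finite set $\Gamma\subseteq\Lambda$,
\[
\|T\|_{\HS}^2\leq\|T\|^2\,\#\Gamma+\frac1A\sum_{\lambda\in\Lambda\setminus\Gamma}\|Tg_\lambda\|^2 .
\]
\end{lemma}

\begin{proof}
Choose an orthonormal basis $(\varphi_j)$ of $\mathcal{K}$ whose first $m\leq\#\Gamma$ members form a basis of $\operatorname{span}\{Tg_\lambda:\lambda\in\Gamma\}$. For $j\leq m$, use $\|T^*\varphi_j\|^2\leq\|T\|^2$. For $j>m$, we have $\langle\varphi_j,Tg_\lambda\rangle=0$ for all $\lambda\in\Gamma$, so the lower inequality in \eqref{eq:frame} for $f=T^*\varphi_j$ reads
\[
\|T^*\varphi_j\|^2\leq\frac1A\sum_{\lambda\in\Lambda\setminus\Gamma}|\langle\varphi_j,Tg_\lambda\rangle|^2 .
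\]
Now sum over $j$ and use $\sum_j|\langle\varphi_j,Tg_\lambda\rangle|^2=\|Tg_\lambda\|^2$.
\end{proof}

\subsection{The upper frame bound}
The second lemma turns a sum over $\Lambda$ into an integral.

\begin{lemma}\label{lem:upper}
For all $E\subseteq G$ and $y\in G$,
\[
\sum_{\lambda\in\Lambda\cap E}|\langle g_y,g_\lambda\rangle|^2\leq\frac{B\|g\|^2}{\kappa}\int_{EQ^\circ}\Phi(y^{-1}z)\,dz .
\]
\end{lemma}

\begin{proof}
Let $\lambda\in E$. If $z\in\lambda Q^\circ$, then $\lambda\in zQ$, so $|\langle g_y,g_\lambda\rangle|^2\leq\Phi(y^{-1}z)$ by \eqref{eq:cov}. Also by \eqref{eq:cov}, $\int_{\lambda Q^\circ}|\langle g_z,g_\lambda\rangle|^2\,dz=\kappa$. Hence
\[
\kappa\,|\langle g_y,g_\lambda\rangle|^2\leq\int_{EQ^\circ}\Phi(y^{-1}z)\,|\langle g_z,g_\lambda\rangle|^2\,dz .
\]
Sum over $\lambda\in\Lambda\cap E$ and apply the upper inequality in \eqref{eq:frame} to $f=g_z$.
\end{proof}

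\subsection{Proof of Theorem~\ref{thm:main}}\mbox{}

\smallskip\noindent
\textbf{Step 1.} We show that every compact set $K$ of positive measure satisfies
\begin{equation}\label{eq:count}
\#(\Lambda\cap K)\geq d_\pi\Big(\mu_G(K)-\frac{B}{A\kappa}\,I(K)\Big).
\end{equation}
We may assume that $\Lambda\cap K$ is finite. Define $T:\Hpi\to L^2(K)$ by $Tf=V_gf|_K$. By \eqref{eq:ortho} and Parseval's identity,
\[
\|T\|^2\leq\frac{\|g\|^2}{d_\pi}
\qquad\text{and}\qquad
\|T\|_{\HS}^2=\int_K\sum_k|\langle e_k,g_y\rangle|^2\,dy=\|g\|^2\mu_G(K).
\]
Lemma~\ref{lem:lower} with $\Gamma=\Lambda\cap K$, followed by Lemma~\ref{lem:upper} with $E=K^c$, gives
\begin{align*}
\|g\|^2\mu_G(K)
&\leq\frac{\|g\|^2}{d_\pi}\,\#(\Lambda\cap K)+\frac1A\int_K\sum_{\lambda\in\Lambda\cap K^c}|\langle g_y,g_\lambda\rangle|^2\,dy\\
&\leq\frac{\|g\|^2}{d_\pi}\,\#(\Lambda\cap K)+\frac{B\|g\|^2}{A\kappa}\,I(K).
\end{align*}
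This is \eqref{eq:count}. Taking $K=xK_n$ gives the inequality in the theorem.

\smallskip\noindent
\textbf{Step 2.} We show that $I_n=o(\mu_G(K_n))$. The substitution $z=yu$ and Tonelli's theorem give
\begin{equation}\label{eq:error}
\frac{I(K)}{\mu_G(K)}=\int_G\Phi(u)\,\frac{\mu_G(K\cap K^cQu^{-1})}{\mu_G(K)}\,du .
\end{equation}
The quotient under the integral is at most $1$. For $K=K_n$ and fixed $u$, it tends to $0$ by \eqref{eq:folner} with $L=\{e\}\cup\overline{Q}u^{-1}$. Since $\Phi\in L^1(G)$, dominated convergence completes the proof. \qed

\medskip
The density condition \eqref{eq:density} follows on dividing by $\mu_G(K_n)$.

\section{Consequences for groups of polynomial growth}\label{sec:PG}

\subsection{Metrics and volumes}
Suppose now that $G$ is generated by a compact symmetric unit neighborhood $U$ with $\mu_G(U^n)\lesssim n^D$. Let $d$ be a measurable periodic metric in the sense of \cite[Section 4]{Br}. We use only that $d$ is left-invariant and that its length function is comparable with the word length $|\cdot|_U$, in the sense that $M^{-1}|x|_U-M\leq|x|\leq M|x|_U+M$ for some $M>0$ \cite[Proposition 4.4]{Br}.

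Consequently, the balls $B_r$ are symmetric and relatively compact, $\mu_G(B_r)\lesssim r^D$ for $r\geq1$, and $B_{r_0}$ is a unit neighborhood for some $r_0>1$. Fix such an $r_0$ and take $Q=(B_{r_0})^\circ$. Then $\overline{B_r}\subseteq B_rQ\subseteq B_{r+r_0}$ and
\begin{equation}\label{eq:shift}
1+|u|\leq(1+r_0)(1+|uq|),\qquad u\in G,\ q\in Q.
\end{equation}
For $\beta>0$ and $t\geq1$, a dyadic decomposition gives
\begin{equation}\label{eq:dyadic}
\int_{\{1+|u|\geq t\}}(1+|u|)^{-D-\beta}\,du\leq\sum_{k=0}^\infty(2^kt)^{-D-\beta}\mu_G(B_{2^{k+1}t})\lesssim t^{-\beta}.
\end{equation}
The metric has the \emph{$\delta$-annular decay property}, where $0<\delta\leq1$, if for some $c_0\geq1$,
\begin{equation}\label{eq:AD}
\mu_G(B_R\setminus B_{R-s})\leq c_0(s/R)^\delta\mu_G(B_R),\qquad R\geq1,\ 0<s\leq R.
\end{equation}

\subsection{The error term}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
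By \eqref{eq:shift}, $\Phi(u)\lesssim(1+|u|)^{-D-\alpha-\beta}$. Hence \eqref{eq:dyadic} with $t=1$ shows that
\begin{equation}\label{eq:moment}
\int_G\Phi(u)(1+|u|)^\alpha\,du<\infty.
\end{equation}
Put $K=\overline{B_r}$, $R=r+r_0$ and $\gamma=\min\{\alpha,\delta\}$. For large $r$, \eqref{eq:AD} with $s=r_0$ gives $\mu_G(B_R)\leq2\mu_G(B_r)\leq2\mu_G(K)$.

If $y\in K\cap K^cQu^{-1}$, then $|y|<R$ and $|y|+|u|+r_0\geq r$. Thus $y\in B_R$ and $|y|\geq R-s$, where $s=|u|+2r_0$. Using \eqref{eq:AD} when $s\leq R$, and the bound $\mu_G(B_R)$ when $s>R$, we obtain
\[
\mu_G(K\cap K^cQu^{-1})\leq c_0(s/R)^\gamma\mu_G(B_R)\lesssim r^{-\gamma}(1+|u|)^\alpha\mu_G(K).
\]
Now \eqref{eq:error} and \eqref{eq:moment} give $I(K)\lesssim r^{-\gamma}\mu_G(K)$, and the theorem follows from \eqref{eq:count} applied to $xK$.
\end{proof}

The decay of $V_gg$ entered only through \eqref{eq:moment}. The conclusion therefore holds under that weaker hypothesis, which is the one in \cite[Section 4]{PV}.

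\subsection{Relative denseness}

\begin{proof}[Proof of Theorem~\ref{thm:hole}]
Suppose that $\Lambda\cap yB_r=\emptyset$ for some $y\in G$ and $r>r_0$. The lower frame inequality for $f=g_y$ and Lemma~\ref{lem:upper} with $E=yB_r^c$ give
\[
A\leq\frac{B}{\kappa}\int_{B_r^cQ}\Phi(u)\,du .
\]
On $B_r^cQ$ we have $1+|u|\geq1+r-r_0\geq r/r_0$. By \eqref{eq:shift} and \eqref{eq:dyadic}, the integral is therefore at most $C'C_0^2\|g\|^4r^{-\alpha}$, where $C'=C'(G,d,\alpha,r_0)$. Hence $r^\alpha\leq C_0^2\,C\,B/A$ with $C=C'\|g\|^4/\kappa$. This constant is unchanged when $g$ is multiplied by a nonzero scalar.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGR} L.~D. Abreu, K.~Gr\"ochenig and J.~L. Romero, On accumulated spectrograms, \emph{Trans. Amer. Math. Soc.} 368 (2016), 3629--3649.

\bibitem{ACNS} A.~Ahn, W.~Clark, S.~Nitzan and J.~Sullivan, Density of Gabor systems via the short time Fourier transform, \emph{J. Fourier Anal. Appl.} 24 (2018); arXiv:1707.01084.

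\bibitem{An} P.~Aniello, Square integrable projective representations and square integrable representations modulo a relatively central subgroup, \emph{Int. J. Geom. Methods Mod. Phys.} 3 (2006), 233--267.

\bibitem{BeV} I.~Belti\c{t}\u{a} and J.~T. van Velthoven, Coherent frames with zero Beurling density, arXiv:2604.00765.

\bibitem{BoV} M.~Bownik and J.~T. van Velthoven, Frame redundancy and Beurling density, arXiv:2509.11887.

\bibitem{Br} E.~Breuillard, Geometry of locally compact groups of polynomial growth and shape of large balls, \emph{Groups Geom. Dyn.} 8 (2014), 669--732.

\bibitem{CV} M.~Caspers and J.~T. van Velthoven, Overcompleteness of coherent frames for unimodular amenable groups, \emph{Ark. Mat.} 61 (2023); arXiv:2209.03719.

\bibitem{ER} U.~Enstad and S.~Raum, A dynamical approach to sampling and interpolation in unimodular groups, \emph{Trans. Amer. Math. Soc.} (2025).

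\bibitem{EV} U.~Enstad and J.~T. van Velthoven, Coherent systems over approximate lattices in amenable groups, \emph{Ann. Inst. Fourier} (2025).

\bibitem{FN} H.~G. Feichtinger and K.~Nowak, A Szeg\H{o}-type theorem for Gabor--Toeplitz localization operators, \emph{Michigan Math. J.} 49 (2001), 13--21.

\bibitem{FGHKR} H.~F\"uhr, K.~Gr\"ochenig, A.~Haimi, A.~Klotz and J.~L. Romero, Density of sampling and interpolation in reproducing kernel Hilbert spaces, \emph{J. Lond. Math. Soc.} 96 (2017), 663--686.

\bibitem{Gr} K.~Gr\"ochenig, The homogeneous approximation property and the comparison theorem for coherent frames, \emph{Sampl. Theory Signal Image Process.} 7 (2008); arXiv:0709.3752.

\bibitem{La} H.~J. Landau, Necessary density conditions for sampling and interpolation of certain entire functions, \emph{Acta Math.} 117 (1967), 37--52.

\bibitem{MR} M.~Mitkovski and A.~Ramirez, Density results for continuous frames, arXiv:1702.05285.

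\bibitem{NO} S.~Nitzan and A.~Olevskii, Revisiting Landau's density theorems for Paley--Wiener spaces, \emph{C. R. Math. Acad. Sci. Paris} 350 (2012), 509--512.

\bibitem{PV} E.~Papageorgiou and J.~T. van Velthoven, Counting function estimates for coherent frames and Riesz sequences, arXiv:2407.13540.

\bibitem{RS} J.~Ramanathan and T.~Steger, Incompleteness of sparse coherent states, \emph{Appl. Comput. Harmon. Anal.} 2 (1995), 148--153.

\bibitem{Va} V.~S. Varadarajan, \emph{Geometry of Quantum Theory}, 2nd ed., Springer, New York, 1985.

\end{thebibliography}

\end{document}
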